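\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\sg{{\mathfrak S}}
\newcommand\s{\sigma}
\newcommand\des{{\rm des}}
\newcommand\exc{{\rm exc}}
\newcommand\maj{{\rm maj}}
\newcommand\fix{{\rm fix}}
\newcommand\bbar{{\rm bar}}
\newcommand\Des{{\rm DES}}
\newcommand\Dex{{\rm DEX}}
\newcommand\ps{{\bf ps}}
\newcommand\UU{{\mathcal U}}
\newcommand\BB{{\mathcal B}}
\newcommand\ov{\overline}

\begin{document}

\title[Eulerian quasisymmetric functions]
{Eulerian quasisymmetric functions and decorated permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A15, 05A30, 05E05}

\begin{abstract}
We give a short, self-contained proof of the Shareshian--Wachs formula for the
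generating function of the Eulerian quasisymmetric functions, in the full form
that records both excedances and fixed points. The proof uses two operations on
permutations: deleting the fixed points, and adding $1$ modulo $n$ to every
value. Together they give a linear equation whose solution is the formula. No
necklaces, factorizations of words or results on symmetric functions are needed.
We also include the specializations that give the joint distribution of major
index, descent number, excedance number and number of fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shareshian and Wachs \cite{sw0,sw} determined the joint distribution of the
major index and the excedance number by proving an identity for certain
quasisymmetric functions. The identity is simple to state, but its proof passes
through three substantial bijections. The purpose of this paper is to derive it
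directly from the definitions, in about a page.

The story begins with the Eulerian polynomials
$A_n(t):=\sum_{\s\in\sg_n}t^{\exc(\s)}$ and with Euler's formula
\[
\sum_{n\ge0}A_n(t)\frac{z^n}{n!}=\frac{(1-t)e^z}{e^{tz}-te^z}.
\]
To bring the major index into this formula, Shareshian and Wachs attached a
fundamental quasisymmetric function to each permutation. Summing over the
permutations in $\sg_n$ with $j$ excedances and $k$ fixed points gives the
{\em Eulerian quasisymmetric function} $Q_{n,j,k}$; the definitions are recalled
in Section~\ref{statsec}. The role of $e^z$ is then played by the generating
function of the complete homogeneous symmetric functions,
\[
H(z):=\sum_{n\ge0}h_nz^n=\prod_{c\ge1}\frac1{1-x_cz}.
\]
Write $[n]_t:=1+t+\dots+t^{n-1}$. The main theorem of \cite{sw} reads as follows.

\begin{thm}[{Shareshian and Wachs \cite[Theorem 1.2]{sw}}]\label{main}
We have
\begin{align}
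\sum_{n,j,k\ge0}Q_{n,j,k}\,t^jr^kz^n
&=\frac{(1-t)H(rz)}{H(tz)-tH(z)}\label{main1}\\
&=\frac{H(rz)}{1-\sum_{n\ge2}t[n-1]_t\,h_nz^n}.\label{main2}
\end{align}
\end{thm}

The proof in \cite{sw} first turns permutations into multisets of necklaces, by
a bicolored form of the bijection of Gessel and Reutenauer \cite{gr}. Lyndon
factorization then turns these into words called banners. Finally, a recurrence
for banners is obtained from a factorization of D\'esarm\'enien and Wachs
\cite{dw} and an extension of a bijection of Stembridge \cite{stem}. An
observation of Stanley \cite[Section 7]{sw} replaces the last step by
$P$-partition reciprocity and the enumeration of words with no adjacent repeats,
but leaves the first two in place. Hyatt's generalization \cite{hy} to colored
permutations also uses necklaces and banners. Foata and Han \cite{fh} prove a
specialization of the theorem by extending to words a decomposition of Kim and
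Zeng \cite{kz}. Recently Liao and Zhu \cite{lz} and Zhu \cite{zh} have studied
graded refinements of the Eulerian quasisymmetric functions by means of affine
permutations, Theta operators and quotients of polynomial rings.

Our proof is given in Section~\ref{proofsec}. The definition of $Q_{n,j,k}$
puts bars on the excedances of a permutation and leaves its fixed points
unbarred. Let $U(r)$ be the resulting series, that is, the left side of
(\ref{main1}). Let $B(r)$ be the series obtained if the fixed points are barred
too, with $t$ still counting bars, and let $D$ be the series for derangements.
Deleting the fixed points shows that
\[
U(r)=H(rz)D\qquad\text{and}\qquad B(r)=H(trz)D.
\]
Adding $1$ modulo $n$ to every value shows that
\[
B(1)-1=t\,\bigl(U(1)-1\bigr).
\]
These equations determine $D$, and the theorem follows. Both operations are
familiar in other settings, and their sources are discussed in
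Section~\ref{othersec}. Our contribution is the observation that they suffice.

Put $[n]_q!:=[1]_q\cdots[n]_q$, $\exp_q(z):=\sum_{n\ge0}z^n/[n]_q!$ and
$(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. In Section~\ref{statsec} we deduce the two
enumerative forms of Theorem~\ref{main}, so that they too receive complete
proofs here. The case $r=1$ of the first is the $q$-analog of Euler's formula
\cite[Theorem 1.1]{sw}.

\begin{cor}[{Shareshian and Wachs \cite[Corollary 1.3]{sw}}]\label{qcor}
We have
\[
\sum_{n\ge0}\frac{z^n}{[n]_q!}\sum_{\s\in\sg_n}
q^{\maj(\s)}t^{\exc(\s)}r^{\fix(\s)}
=\frac{(1-qt)\exp_q(rz)}{\exp_q(qtz)-qt\exp_q(z)}.
\]
\end{cor}

\begin{cor}[Foata and Han \cite{fh}]\label{fhcor}
We have
\begin{multline*}
\sum_{n\ge0}\frac{z^n}{(p;q)_{n+1}}\sum_{\s\in\sg_n}
q^{\maj(\s)}p^{\des(\s)}t^{\exc(\s)}r^{\fix(\s)}\\
=\sum_{m\ge0}p^m\frac{(1-qt)(z;q)_m(qtz;q)_m}
{\bigl((z;q)_m-qt(qtz;q)_m\bigr)(rz;q)_{m+1}}.
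\end{multline*}
\end{cor}

\section{Permutation statistics and specializations}\label{statsec}

We use the conventions of \cite{sw}. Let $[n]:=\{1,\dots,n\}$. For a word
$w=w_1\cdots w_n$ over a totally ordered alphabet, put
\[
\Des(w):=\{i\in[n-1]:w_i>w_{i+1}\}.
\]
For a permutation $\s=\s_1\cdots\s_n\in\sg_n$, the size of $\Des(\s)$ is
$\des(\s)$ and the sum of its elements is $\maj(\s)$. The number of $i$ with
$\s_i>i$ is $\exc(\s)$, and the number with $\s_i=i$ is $\fix(\s)$. The set
$\sg_0$ consists of the empty word, on which all these statistics vanish.

The {\em fundamental quasisymmetric function} indexed by $S\subseteq[n-1]$ is
\begin{equation}\label{fund}
F_{S,n}:=\sum_{\substack{s_1\ge\dots\ge s_n\ge1\\
i\in S\,\Rightarrow\,s_i>s_{i+1}}}x_{s_1}\cdots x_{s_n}.
\end{equation}
In particular $F_{\emptyset,n}=h_n$ and $F_{\emptyset,0}=1$.

Let $C_n$ be the chain
\[
\ov1<\ov2<\dots<\ov n<1<2<\dots<n.
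\]
The letters $\ov a$ and $a$ both have {\em value} $a$. Given $\s\in\sg_n$, form
a word $\ov\s$ over $C_n$ by barring each $\s_i$ that exceeds $i$, and put
$\Dex(\s):=\Des(\ov\s)$. For example, $\s=3164527$ has
$\ov\s=\ov3\,1\,\ov6\,4\,5\,2\,7$ and $\Dex(\s)=\{2,5\}$. The functions in
Theorem~\ref{main} are
\[
Q_{n,j,k}:=\sum_{\substack{\s\in\sg_n\\ \exc(\s)=j,\ \fix(\s)=k}}F_{\Dex(\s),n}.
\]

Section~\ref{proofsec} requires only these definitions. In the rest of this
section we pass from the theorem to its corollaries, by a condensed version of
the argument in \cite[Section 2]{sw}. We write $\chi(P)=1$ if the statement $P$
is true and $\chi(P)=0$ otherwise.

\begin{lemma}[{\cite[Lemma 2.2]{sw}}]\label{dexlem}
If $n\ge1$ and $\s\in\sg_n$ then
\[
\sum_{i\in\Dex(\s)}i=\maj(\s)-\exc(\s),\qquad
|\Dex(\s)|=\des(\s)-\chi(\s_1\ne1).
\]
\end{lemma}

\begin{proof}
Let $\epsilon_i:=\chi(\s_i>i)$. For $i\in[n-1]$ we claim that
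\[
\chi(i\in\Dex(\s))=\chi(i\in\Des(\s))-(\epsilon_i-\epsilon_{i+1}).
\]
This is clear if $\epsilon_i=\epsilon_{i+1}$. If $\epsilon_i>\epsilon_{i+1}$
then $\s_i\ge i+1\ge\s_{i+1}$, so $i$ lies in $\Des(\s)$ but not in $\Dex(\s)$.
If $\epsilon_i<\epsilon_{i+1}$ then $\s_i\le i<\s_{i+1}$, so $i$ lies in
$\Dex(\s)$ but not in $\Des(\s)$. Now sum the claim over $i$, first with weight
$i$ and then with weight $1$, and use $\epsilon_n=0$.
\end{proof}

Let $\ps$ be the substitution $x_i\mapsto q^{i-1}$. Let $\ps_m$ be the
substitution that does the same for $i\le m$ and sends the other $x_i$ to $0$.

\begin{lemma}[{\cite[Lemma 5.2]{gr}}]\label{speclem}
If $n\ge1$ and $S\subseteq[n-1]$ then
\[
\ps(F_{S,n})=\frac{q^{\sum_{i\in S}i}}{(q;q)_n},\qquad
\sum_{m\ge0}p^m\,\ps_m(F_{S,n})=\frac{p^{|S|+1}q^{\sum_{i\in S}i}}{(p;q)_{n+1}}.
\]
\end{lemma}

\begin{proof}
In (\ref{fund}) put $s_{n+1}:=1$ and $d_i:=s_i-s_{i+1}$. Then $d_1,\dots,d_n$
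are nonnegative integers, subject only to $d_i\ge1$ for $i\in S$, and
$\sum_i(s_i-1)=\sum_i i\,d_i$. The further condition $s_1\le m$ means that
$m=1+d_0+d_1+\dots+d_n$ for some $d_0\ge0$. Both formulas follow by summing
geometric series.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qcor}]
In (\ref{main1}) replace $t$ by $qt$ and $z$ by $(1-q)z$, and apply $\ps$. Since
$(q;q)_n=(1-q)^n[n]_q!$, Lemma~\ref{speclem} shows that $H((1-q)z)$ becomes
$\exp_q(z)$. Lemmas~\ref{dexlem} and~\ref{speclem} show that the left side takes
the stated form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fhcor}]
Let $G(p)=\sum_m g_mp^m$ be the left side of the desired identity, and let
$G_1(p)$ be the contribution of the nonempty permutations with $\s_1=1$.
Deleting this fixed point preserves $\des$ and $\exc$ and lowers $\maj$ by
$\des$. Since $(p;q)_{n+1}=(1-p)(qp;q)_n$, we get $(1-p)G_1(p)=rz\,G(qp)$. Let
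$R$ be the left side of (\ref{main1}) with $t$ replaced by $qt$. By
Lemmas~\ref{dexlem} and~\ref{speclem},
\[
\sum_{m\ge0}p^m\,\ps_m(R)=G(p)-(1-p)G_1(p)=G(p)-rz\,G(qp).
\]
Hence $g_m=\ps_m(R)/(1-rzq^m)$. Now apply (\ref{main1}) and
$\ps_m(H(z))=1/(z;q)_m$.
\end{proof}

\section{Decorated permutations}\label{proofsec}

We now prove Theorem~\ref{main}. Steps 1 and 2 give relations among three
generating functions, and Step 3 solves them. Letters are always compared in the
chain $C_n$.

\begin{defn}
A {\em decorated permutation} of length $n\ge0$ is a word $w=w_1\cdots w_n$ over
$C_n$ whose letters have distinct values and satisfy
\begin{equation}\label{bounds}
\ov i\le w_i\le i\qquad\text{for all }i\in[n].
\end{equation}
We call $i$ a {\em barred fixed point} if $w_i=\ov i$ and an {\em unbarred fixed
point} if $w_i=i$. Let $\fix(w)$ be the total number of fixed points and
$\bbar(w)$ the number of barred letters.
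\end{defn}

The letters allowed in position $i$ are $\ov i,\dots,\ov n,1,\dots,i$. So a
letter must be barred if its value is greater than its position, must be
unbarred if its value is less than its position, and may be either at a fixed
point. Let $\UU_n$ be the set of decorated permutations of length $n$ whose
fixed points are all unbarred, and $\BB_n$ the set of those whose fixed points
are all barred. Define
\[
U(r):=\sum_{n\ge0}\sum_{w\in\UU_n}F_{\Des(w),n}\,t^{\bbar(w)}r^{\fix(w)}z^n,
\]
and define $B(r)$ in the same way from $\BB_n$. Since
$\UU_n=\{\ov\s:\s\in\sg_n\}$, the series $U(r)$ is the left side of
(\ref{main1}). The words with no fixed points belong to both families, and their
generating function is
\[
D:=U(0)=B(0).
\]

\subsection{Step 1: deleting the fixed points}

\begin{lemma}\label{fixlem}
We have $U(r)=H(rz)D$ and $B(r)=H(trz)D$.
\end{lemma}

\begin{proof}
By (\ref{fund}), each of our series is a sum over pairs $(w,s)$ such that
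$s_1\ge\dots\ge s_n\ge1$ and $w$ is increasing on every {\em block}
$\{i:s_i=c\}$. The weight of a pair is
$t^{\bbar(w)}r^{\fix(w)}z^nx_{s_1}\cdots x_{s_n}$.

To {\em delete} a fixed point $i$, remove $w_i$ and $s_i$ and lower by one each
value greater than $i$, keeping the bars. To {\em insert} a fixed point, reverse
this. In either case the positions and the values of the other letters are
renumbered by the same increasing map. So these letters compare with each other
as before, and the value of each compares with its position as before. In
particular (\ref{bounds}) is preserved, no other fixed point appears or
disappears, and deletion leaves every block increasing.

Let $w\in\UU_n$. If $w_i=i$ and $i+1$ is in the same block as $i$, then
$i<w_{i+1}\le i+1$, so $w_{i+1}=i+1$. Thus the fixed points in a block occupy
its last positions. Conversely, by (\ref{bounds}) an unbarred fixed point is
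larger than every letter to its left, so one can be inserted at the end of any
block. This includes an empty block, whose location is determined because $s$
is weakly decreasing.

It follows that a pair counted by $U(r)$ arises in exactly one way from a pair
counted by $D$, by inserting some number $m_c\ge0$ of unbarred fixed points at
the end of block $c$ for each $c\ge1$, with $\sum_c m_c$ finite. Each insertion
in block $c$ multiplies the weight by $rzx_c$. Hence
\[
U(r)=D\prod_{c\ge1}\frac1{1-rzx_c}=H(rz)D.
\]

Now let $w\in\BB_n$. If $w_i=\ov i$ and $i-1$ is in the same block as $i$, then
$\ov{i-1}\le w_{i-1}<\ov i$, so $w_{i-1}=\ov{i-1}$. Also, by (\ref{bounds}) a
barred fixed point is smaller than every letter to its right. So the same
argument applies, with insertions at the beginning of each block. Each insertion
now adds a bar, and therefore multiplies the weight by $trzx_c$.
\end{proof}

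For example, take $s=(8,8,5,5,5,3,1)$ and separate the blocks by vertical lines.
Deleting the fixed points from either of
\[
\ov3\,1\mid\ov6\,4\,5\mid2\mid7\ \in\UU_7,\qquad
\ov5\,1\mid\ov3\,\ov4\,\ov6\mid2\mid\ov7\ \in\BB_7
\]
leaves $\ov3\,1\mid\ov4\mid2$ with the sequence $(8,8,5,3)$. In both cases
$m_5=2$ and $m_1=1$.

\subsection{Step 2: shifting the letters}

\begin{lemma}\label{shiftlem}
We have $B(1)-1=t\,\bigl(U(1)-1\bigr)$.
\end{lemma}

\begin{proof}
The empty word contributes $1$ to each of $B(1)$ and $U(1)$, so let $n\ge1$.
Among the words of length $n$ over $C_n$ with distinct values, the two families
are described by
\[
\BB_n:\ \ov i\le w_i<i\ \text{ for all }i,\qquad\quad
\UU_n:\ \ov i<w_i\le i\ \text{ for all }i.
\]
The successor map of the chain $C_n$ takes the first of these intervals
bijectively onto the second, and it permutes the values by adding $1$ modulo
$n$. Applying it to every letter is therefore a bijection from $\BB_n$ to
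$\UU_n$. The successor map is increasing, so descent sets are preserved.

The only letter whose bar is affected is $\ov n$, which becomes $1$. A word in
$\BB_n$ cannot contain the unbarred letter $n$, so it contains $\ov n$ exactly
once. Thus exactly one bar is lost.
\end{proof}

For example, $\ov5\,1\,\ov3\,\ov4\,\ov6\,2\,\ov7\in\BB_7$ is sent to
$\ov6\,2\,\ov4\,\ov5\,\ov7\,3\,1\in\UU_7$. Both words have descent set
$\{2,6\}$, and the number of bars drops from five to four.

\subsection{Step 3: the linear equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Substituting Lemma~\ref{fixlem} into Lemma~\ref{shiftlem} gives
$H(tz)D-1=t\,(H(z)D-1)$, that is,
\[
\bigl(H(tz)-tH(z)\bigr)D=1-t.
\]
Since $U(r)=H(rz)D$, this proves (\ref{main1}). The form (\ref{main2}) follows
from
\[
H(tz)-tH(z)=\sum_{n\ge0}(t^n-t)h_nz^n
=(1-t)\Bigl(1-\sum_{n\ge2}t[n-1]_t\,h_nz^n\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
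The map in Step 2 does not preserve cycle type. The necklaces of \cite{sw} are
used there for a second purpose, the study of permutations of a fixed cycle
type. Those results are separate from Theorem~\ref{main}, and we do not reprove
them.
\end{remark}

\section{Earlier occurrences}\label{othersec}

Permutations with two kinds of fixed points were named decorated permutations by
Postnikov \cite{po}. If $\ov a$ is replaced by $a$ and the unbarred letter $a$
by $a+n$, then (\ref{bounds}) becomes the condition $i\le f(i)\le i+n$ that
defines the bounded affine permutations of Knutson, Lam and Speyer \cite{kls}.
Liao extended $\Dex$ to decorated permutations in connection with augmented Chow
rings; see \cite{li}.

The first identity of Lemma~\ref{fixlem} is \cite[Corollary 3.4]{sw}, where it
is derived from the necklace bijection. The idea of removing fixed points while
keeping control of descents appears in the work of Wachs \cite{wa} on
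$q$-derangement numbers. Eriksen, Freij and W\"astlund \cite{efw} insert and
remove fixed points block by block in order to count derangements with ordinary
descents in prescribed positions.

If descent sets are ignored, Lemma~\ref{shiftlem} is the classical fact that the
number of weak excedances is distributed like $\exc+1$. Composing with an
$n$-cycle is a standard way to see this; compare Foata and Sch\"utzenberger
\cite{fs}. In affine terms the map is the translation $f\mapsto f+1$.

The work closest in setting to ours is that of Zhu \cite{zh}. He realizes
$Q_{n,j,0}$ and $\sum_kQ_{n,j,k}$ as Frobenius characteristics of quotient
rings, expands their graded versions by the descent sets of affine permutations
with bounded displacement, and uses translations to pass between different
bounds. We claim no novelty for decorated permutations or for either operation
on its own. What we have not seen before is their combination into a direct
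proof of Theorem~\ref{main}.

\end{document}
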